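# Generic selectors and the additivity of the Gerlits–Nagy property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsaban and Zdomskyy proved that a union of fewer than $\operatorname{cov}(\mathcal M)$ Gerlits–Nagy spaces is Rothberger, and that the additivity number of the Gerlits–Nagy property is $\operatorname{add}(\mathcal M)$. We give a short proof from the definitions: in a Gerlits–Nagy space, a generic selection from a sequence of covers is a cover. We also give short proofs of their theorems on concentrated sets, without their regularity hypothesis and without their bounds on the height of iterated concentration.

## 1. Introduction

As in [TZ], *cover* means countable open cover. No separation axioms are assumed. A space $X$ is

- *Rothberger* if from every sequence of covers one can select one member of each so that the selected sets cover $X$;
- *Menger* if this can be done by selecting finitely many members of each;
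- *Hurewicz* if for every sequence of covers $\mathcal U_n$ there are finite $\mathcal F_n\subseteq\mathcal U_n$ such that each point lies in $\bigcup\mathcal F_n$ for almost all (all but finitely many) $n$;
- *Gerlits–Nagy* if it is both Rothberger and Hurewicz.

Any countably infinite set may serve as the index set in these definitions. The Gerlits–Nagy property is also written $\mathsf S_1(\Omega,\gimel)$ [KS], and every $\gamma$-space has it [GN]. The appendix defines these terms and proves both known facts.

Let $\mathcal M$ be the meager ideal of $\omega^\omega$. Then $\operatorname{cov}(\mathcal M)$ is the least number of comeager sets with empty intersection. The cardinals $\operatorname{add}(\mathcal M)$, $\mathfrak b$ and $\mathfrak d$ have their usual meanings [Bl].

The following theorem settled problems of Scheepers [S].

**Theorem A** (Tsaban–Zdomskyy [TZ, Theorems 2.2 and 2.3]).

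1. *The least number of Gerlits–Nagy spaces whose union is not Rothberger is $\operatorname{cov}(\mathcal M)$. The same holds for $\gamma$-spaces.*
2. *The least number of Gerlits–Nagy spaces whose union is not Gerlits–Nagy is $\operatorname{add}(\mathcal M)$.*

### The previous proof

The substance of the theorem is the lower bound in (1). The only proof I know is that of [TZ], repeated for a related property in [MTZ, §3]. It has five steps.

1. Pass to $\omega$-covers, using Scheepers's theorem $\mathsf S_1(\mathrm O,\mathrm O)=\mathsf S_1(\Omega,\mathrm O)$.
2. Use the form $\mathsf S_1(\Omega,\gimel)$ to give each summand a selector and an interval partition.
3. Use $\operatorname{cov}(\mathcal M)\le\mathfrak d$ to synchronize these partitions.
4. Recode the selectors as partial functions on the common intervals, and guess them by [BJ, Lemma 2.4.2].
5. Glue the guesses into one selector and check that it covers.

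### What is new

Lemma 1 replaces all five steps. We index the Hurewicz property by the *finite initial segments of a selector*, and its output is then a dense $G_\delta$ set of covering selectors. The lower bound follows from the definition of $\operatorname{cov}(\mathcal M)$. No $\omega$-covers, interval partitions or guessing lemma occur. The general idea of describing small sets by meager unions of sections is older; see [PR].

Section 3 treats the other four theorems of [TZ], which concern concentrated sets. Their proofs in [TZ] use compactifications and a separation theorem for Hurewicz subspaces. We use instead an elementary tube argument that goes back to Babinkostova and Scheepers [BS]. The new step there is a descent argument, which handles every ordinal level of the Tsaban–Zdomskyy hierarchies.

### Quoted results

We use two classical facts, both also quoted in [TZ]. Neither is used for the lower bound in Theorem A(1).

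**(F1)** There are a non-Rothberger set of reals of size $\operatorname{cov}(\mathcal M)$, a non-Hurewicz one of size $\mathfrak b$, and a non-Menger one of size $\mathfrak d$ (Fremlin–Miller and Hurewicz; see [JMSS, §4]).

**(F2)** $\operatorname{add}(\mathcal M)=\min\{\mathfrak b,\operatorname{cov}(\mathcal M)\}$ (Miller and Truss; see [Bl, §5]).

## 2. Proof of Theorem A

Fix covers $\mathcal U_n=\{U^n_m:m\in\omega\}$ of a space $Z$. For a finite or infinite sequence $p$ of natural numbers, put
$$U(p)=\bigcup_{n\in\operatorname{dom}p}U^n_{p(n)}.$$
For finite $t$, let $[t]=\{f\in\omega^\omega:t\subseteq f\}$.

**Lemma 1.** *If $X\subseteq Z$ is Gerlits–Nagy, then $X\subseteq U(f)$ for comeager many $f\in\omega^\omega$.*

*Proof.* For each $s\in\omega^{<\omega}$, the Rothberger property, applied to the covers $\mathcal U_n$ with $n\ge|s|$, gives $f_s\in\omega^\omega$ extending $s$ with $X\subseteq U(f_s)$. So the increasing open sets $U(f_s{\restriction}k)$, $k\ge|s|$, cover $X$.

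Apply the Hurewicz property to these countably many covers, one for each $s$. It gives finite sequences $t_s\supseteq s$ such that each $x\in X$ lies in $U(t_s)$ for almost all $s$. Therefore $X\subseteq U(f)$ whenever $f$ extends $t_s$ for infinitely many $s$. This holds for every $f$ in
$$\bigcap_{k\in\omega}\ \bigcup_{|s|\ge k}[t_s].$$
Each of these unions is open, and it is dense because $t_s$ extends $s$. ∎

*Proof of Theorem A.* Let $Z=\bigcup_{\alpha<\kappa}X_\alpha$ with each $X_\alpha$ Gerlits–Nagy, and let covers $\mathcal U_n$ of $Z$ be given.

If $\kappa<\operatorname{cov}(\mathcal M)$, the $\kappa$ comeager sets given by Lemma 1 have a common point $f$. Then $Z=U(f)$, so $Z$ is Rothberger.

If $\kappa<\operatorname{add}(\mathcal M)$, then in addition $\kappa<\mathfrak b$. Choose $g_\alpha\in\omega^\omega$ such that each point of $X_\alpha$ lies in $\bigcup_{m\le g_\alpha(n)}U^n_m$ for almost all $n$. A function eventually dominating every $g_\alpha$ does the same for $Z$. So $Z$ is Hurewicz too.

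For the upper bounds, (F1) and (F2) give a non-Rothberger set of size $\operatorname{cov}(\mathcal M)$ and a non-Gerlits–Nagy set of size $\operatorname{add}(\mathcal M)$. Each is a union of that many countable sets, and countable spaces are $\gamma$-spaces. ∎

The proof applies verbatim to countable Borel covers, as in [TZ, Remark 2.7].

## 3. The applications to concentrated sets

We treat two settings at once.

| Setting | $\theta$ | A *piece* is | $Y$ ranges over | Property $P$ |
|---|---|---|---|---|
| (R) | $\operatorname{cov}(\mathcal M)$ | a singleton | Lindelöf Gerlits–Nagy spaces | Rothberger |
| (M) | $\mathfrak d$ | a compact set | Lindelöf Hurewicz spaces | Menger |

Call a space $C$ *productive* if $C\times Y$ has $P$ for all such $Y$. The Lindelöf hypothesis is necessary; see Remark 4.

A set is *$\lambda$-small* if it is a union of fewer than $\lambda$ pieces. A *core* is a union of countably many pieces. A space $A$ is *$\lambda$-concentrated* if it contains a core $D$ such that $A\setminus W$ is $\lambda$-small for every open $W\supseteq D$. In setting (M), [TZ] calls this $K_\lambda$-concentrated.

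**Lemma 2.** *Every $\theta$-small space is productive.*

*Proof.* In setting (R), this follows from Theorem A(1).

In setting (M) it is folklore. Let $S=\bigcup_{\alpha<\kappa}K_\alpha$, with $\kappa<\mathfrak d$ and each $K_\alpha$ compact. Take covers $\{U^n_m:m\in\omega\}$ of $S\times Y$, which we may assume increase with $m$. For fixed $\alpha$ and $n$, the sets $\{y:K_\alpha\times\{y\}\subseteq U^n_m\}$ form an increasing open cover of $Y$.

As $Y$ is Hurewicz, there is $g_\alpha$ such that, for each $y$, we have $K_\alpha\times\{y\}\subseteq U^n_{g_\alpha(n)}$ for almost all $n$. As $\kappa<\mathfrak d$, some $g$ exceeds each $g_\alpha$ infinitely often. The sets $U^n_{g(n)}$ cover $S\times Y$. ∎

By (F1), fix a set of reals $E$ of size $\theta$ without $P$. It is a union of $\operatorname{cf}\theta$ many $\theta$-small sets, and these have $P$. Countable unions preserve $P$, since each summand can be given its own infinite subsequence of the covers. Hence $\operatorname{cf}\theta>\omega$.

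The next argument comes from the proof of [BS, Theorem 11]; see also [RZ, Lemma 2.3].

**Lemma 3.** *Let $Y$ be Lindelöf and Hurewicz, let $D\subseteq A$ be $\sigma$-compact, and let $U\supseteq D\times Y$ be open in $A\times Y$. Then there are open sets $W_k\supseteq D$ in $A$, $k\in\omega$, with $(\bigcap_kW_k)\times Y\subseteq U$.*

*Proof.* Write $D$ as an increasing union of compact sets $K_n$. Let $\mathcal V_n$ consist of the open $V\subseteq Y$ such that $O\times V\subseteq U$ for some open $O\supseteq K_n$. This family is closed under finite unions, and its union is $Y$ because $K_n$ is compact.

Passing to countable subcovers and using the Hurewicz property, choose $V_n\in\mathcal V_n$, with witnesses $O_n$, so that each $y$ lies in almost all $V_n$. Put $W_k=\bigcup_{n\ge k}O_n\supseteq D$. If $a\in\bigcap_kW_k$, then $a$ lies in infinitely many $O_n$. So each $(a,y)$ lies in some $O_n\times V_n\subseteq U$. ∎

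**Theorem B** ([TZ, Theorems 3.1 and 4.4], there for regular spaces). *In either setting:*

1. *For regular uncountable $\lambda\le\theta$, the least number of $\lambda$-concentrated spaces with nonproductive union is $\theta$.*
2. *The least number of $\theta$-concentrated spaces with nonproductive union is $\operatorname{cf}\theta$.*

*Both minima are attained by sets of reals.*

*Proof.* The set $E$ gives both upper bounds.

For the lower bounds, take $\kappa<\theta$ in (1), and take $\kappa<\operatorname{cf}\theta$ and $\lambda=\theta$ in (2). Let $C=\bigcup_{\alpha<\kappa}C_\alpha$, where $C_\alpha$ is $\lambda$-concentrated with core $D_\alpha$. Let a sequence of covers of $C\times Y$ be given.

By Lemma 2, some selection from the even-numbered covers has union $U\supseteq(\bigcup_\alpha D_\alpha)\times Y$. Lemma 3, applied in each $C_\alpha$, gives sets $W_{\alpha,k}\supseteq D_\alpha$, open in $C_\alpha$, such that
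$$(C\times Y)\setminus U\subseteq S\times Y,\qquad\text{where } S=\bigcup_{\alpha,k}(C_\alpha\setminus W_{\alpha,k}).$$
The set $S$ is $\theta$-small: either $\lambda<\theta$ and $\kappa\cdot\lambda<\theta$, or $\lambda=\theta$ and $\kappa\cdot\aleph_0<\operatorname{cf}\theta$. By Lemma 2, a selection from the odd-numbered covers then covers $S\times Y$. ∎

Now let $\mathcal H_0$ be the class of $\theta$-small spaces, and take unions at limit ordinals. Put $A\in\mathcal H_{\alpha+1}$ if either

- **(a)** $A$ contains a core $D$ with $A\setminus W\in\mathcal H_\alpha$ for every open $W\supseteq D$; or
- **(b)** $A$ is a union of fewer than $\operatorname{cf}\theta$ members of $\mathcal H_\alpha$.

For regular spaces, [TZ, Theorems 3.3 and 4.6] give productivity up to level $\operatorname{add}(\mathcal N)$ in setting (R), where $\mathcal N$ is the null ideal, and up to level $\max\{\mathfrak b,\mathfrak g\}$ in setting (M). Their proofs reach the additivity number of $P$. No bound is needed.

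**Theorem C.** *In either setting, for every ordinal $\alpha$, every member of $\mathcal H_\alpha$ is productive.*

The proof is in the spirit of Telgársky's games on scattered spaces [T].

*Proof.* The *rank* of a space in the hierarchy is the least $\alpha$ such that it belongs to $\mathcal H_\alpha$. Fix $C$ in the hierarchy and fix $Y$. Every subspace $A\subseteq C$ in the hierarchy has a $\theta$-small subset $D(A)$ with the following property.

> For every open $U\supseteq D(A)\times Y$ there is a family $\mathcal E(A,U)$ of fewer than $\operatorname{cf}\theta$ subspaces of $A$, all of smaller rank, with $(A\times Y)\setminus U\subseteq\bigl(\bigcup\mathcal E(A,U)\bigr)\times Y$.

In rank $0$, take $D(A)=A$ and the empty family. In case (a), take the core and the sets $A\setminus W_k$ from Lemma 3. In case (b), take $D(A)=\emptyset$ and the summands.

Split a given sequence of covers of $C\times Y$ into infinitely many infinite batches. Start with $\mathcal A_0=\{C\}$. Given $\mathcal A_n$ of size less than $\operatorname{cf}\theta$, the set $S_n=\bigcup_{A\in\mathcal A_n}D(A)$ is $\theta$-small. By Lemma 2, some selection from the $n$th batch has union $U_n\supseteq S_n\times Y$. Put
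$$\mathcal A_{n+1}=\bigcup_{A\in\mathcal A_n}\mathcal E(A,U_n).$$
This family again has size less than $\operatorname{cf}\theta$, since $\operatorname{cf}\theta$ is regular.

Suppose that $(c,y)$ lies in no $U_n$. Starting with $A_0=C$, we can then choose $A_{n+1}\in\mathcal E(A_n,U_n)$ containing $c$, for every $n$. The ranks of the $A_n$ strictly decrease, which is impossible. ∎

**Remark 4.** The countable-cover convention of [TZ], read literally, would allow non-Lindelöf $Y$. The separation step in their proof needs the Lindelöf property, and the later treatments [MTZ, §2] and [ST, §2] assume it of $Y$. The following example shows that it cannot be omitted, even for Tychonoff spaces. Theorem A needs no such assumption.

Let $Y$ be the ordinal $\theta$ with the order topology. As $\operatorname{cf}\theta>\omega$, it is countably compact, hence Hurewicz for countable covers. It is also Rothberger. Indeed, countably many closed unbounded sets have a common point, so some member of the first cover contains a final segment. After that, always cover the largest uncovered point. These points decrease, so the process ends.

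Let $C=\theta\cup\{\infty\}$, where the points of $\theta$ are isolated and the neighborhoods of $\infty$ are the sets containing it whose complements have size less than $\theta$. Then $C$ is $\theta$-concentrated. The diagonal $\{(\beta,\beta):\beta<\theta\}$ is closed and discrete in $C\times Y$: it meets each $\{\beta\}\times Y$ in one point, and it misses the neighborhood $(C\setminus[0,\beta])\times[0,\beta]$ of $(\infty,\beta)$. So it maps continuously onto $E$, and $C\times Y$ fails $P$.

## Appendix. The other formulations

For completeness, we prove the two known facts that match our terminology with that of [TZ]. As there, $X$ is infinite.

An *$\omega$-cover* is a cover that does not have $X$ as a member and in which every finite subset of $X$ lies in a member. A *$\gamma$-cover* is an infinite cover in which each point lies in almost all members. A *$\gamma$-space* is one in which every $\omega$-cover contains a $\gamma$-cover.

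A *$\gimel$-cover* is an infinite cover with a bijective enumeration that splits into consecutive finite blocks, such that each point is covered by almost all blocks. The property $\mathsf S_1(\Omega,\gimel)$ says that from every sequence of $\omega$-covers one can select one member of each to form a $\gimel$-cover.

**$\mathsf S_1(\Omega,\gimel)$ is equivalent to being Rothberger and Hurewicz** [KS].

Assume $\mathsf S_1(\Omega,\gimel)$, and let covers $\{U^n_m:m\in\omega\}$ be given. For the Rothberger property, split them into infinitely many infinite batches. In each batch, form all finite unions of sets taken from distinct covers. If one of these is $X$, we are done. Otherwise each batch yields an $\omega$-cover, and a selection from these suffices.

For the Hurewicz property, we may assume that no given cover has a finite subcover. The sets $V^n_m=\bigcap_{i\le n}\bigcup_{j\le m}U^i_j$ then form an $\omega$-cover for each $n$. Select a $\gimel$-cover $\{V^n_{f(n)}:n\in\omega\}$. Choose distinct blocks $\mathcal B_k$ such that $\mathcal B_k$ contains no $V^n_{f(n)}$ with $n<k$. Then $\bigcup\mathcal B_k\subseteq V^k_m\subseteq\bigcup_{j\le m}U^k_j$ for some $m$, as required.

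Conversely, let $X$ be Rothberger and Hurewicz, and let $\mathcal U_n$ be $\omega$-covers. Give each finite $\mathcal F\subseteq\bigcup_n\mathcal U_n$ its own infinite batch of indices. Each $\mathcal U_n\setminus\mathcal F$ is a cover, so from that batch we can select a cover disjoint from $\mathcal F$. Enumerate all the selected sets bijectively as $U_0,U_1,\dots$. Every tail of this sequence covers $X$. The Hurewicz property gives $g(n)>n$ such that each point lies in $\bigcup_{n\le i<g(n)}U_i$ for almost all $n$. Cut the sequence into blocks at $0,g(0),g(g(0)),\dots$. ∎

**Every $\gamma$-space satisfies $\mathsf S_1(\Omega,\gimel)$** [GN].

Given $\omega$-covers $\mathcal U_n$, take a $\gamma$-cover $\{W_n:n\in\omega\}\subseteq\mathcal U_0$. The sets $W_n\cap U_0\cap\dots\cap U_n$, with $n\in\omega$ and $U_i\in\mathcal U_i$, form an $\omega$-cover. Take a $\gamma$-subcover. Only finitely many of its members lie inside any one $W_n$, because $W_n\ne X$. So it has distinct members $V_k$ with $V_k\subseteq U'_k$ for some $U'_k\in\mathcal U_k$. Each point lies in $U'_k$ for almost all $k$, and no $U'_k$ is $X$. Hence these sets form a $\gamma$-cover, which is a $\gimel$-cover. ∎
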